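\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title[Uniqueness of blow-ups for optimal transport]{Uniqueness of blow-ups for optimal transport maps at conical boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal transport, Monge--Amp\`ere equation, boundary regularity, blow-up, \L ojasiewicz inequality}
\subjclass[2020]{35J96, 49Q22}

\begin{document}

\begin{abstract}
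We study the Brenier map between two convex domains at a pair of corresponding conical boundary points. We assume that the tangent cones are attained at a power rate and have smooth cross-sections, one of which is analytic. We prove that, if the potential is quadratically bounded along one sequence of scales, then the blow-up is unique, with a logarithmic rate of convergence. The limit is not assumed to be non-degenerate or integrable. In dimension three, for cones in general position, uniqueness holds with no assumption on the solution.

The proof combines a \L ojasiewicz inequality for homogeneous transport maps with a Caccioppoli inequality that uses only convexity and conservation of mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Optimal transport with quadratic cost is one of the main sources of Monge--Amp\`ere equations in analysis and geometry. Let $\Omega,\Omega'\subset\R^n$, $n\ge2$, be bounded open convex sets, and let $f\in C^{0,\beta}(\overline\Omega)$ and $g\in C^{0,\beta}(\overline{\Omega'})$, $\beta\in(0,1)$, be positive densities of equal mass. By Brenier's theorem \cite{Br}, the optimal map from $f\,dx$ to $g\,dy$ is the gradient $T=\nabla u$ of a convex function, which solves
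\begin{equation}\label{eq:ot}
\det D^2u=\frac{f}{g(\nabla u)}\quad\text{in }\Omega,\qquad \nabla u(\Omega)=\Omega'.
\end{equation}

Caffarelli \cite{C1,C2} proved that $T$ is of class $C^{1,\beta}$ in the interior and H\"older continuous up to the boundary. Differentiability of $T$ up to the boundary was obtained for smooth uniformly convex domains in \cite{De,C3,Ur}, for $C^{1,1}$ convex domains by Chen, Liu and Wang \cite{CLW}, and for $C^{1,\alpha}$ convex domains by Collins and Tong \cite{CT}. On arbitrary convex domains, $T$ is H\"older continuous with every exponent below one. This is due to Savin and Yu \cite{SY} in the plane and to \cite{CT} in every dimension.

The main tool of \cite{CT} is a monotonicity formula. It implies that, at any boundary point, suitable affine rescalings of $u$ converge along subsequences to $2$-homogeneous solutions of a transport problem between two convex cones. These limits are the \emph{blow-ups} of $u$. Collins, Firester and Tong constructed homogeneous solutions between strongly oblique cones \cite{CFT1}, and related the optimal regularity of $T$ to the affine degenerations of the tangent cones \cite{CFT2}.

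The compactness argument does not say whether different sequences of scales produce the same blow-up. This is the uniqueness problem for tangent cones in optimal transport. It has to be solved before one can speak of a first order expansion of $T$ at a corner.

\subsection{Main results}
We fix a point of $\partial\Omega$ and its image. After translating, dilating $\Omega'$ and multiplying the densities by a constant, we may assume that
\begin{equation}\label{eq:norm}
0\in\partial\Omega\cap\partial\Omega',\qquad u(0)=0,\qquad T(0)=0,\qquad f(0)=g(0)=1.
\end{equation}
Let $\CC:=\bigcup_{t>0}t\Omega$ and $\CC':=\bigcup_{t>0}t\Omega'$ be the tangent cones. Throughout the paper we assume \eqref{eq:norm} and
\begin{equation}\label{eq:rate}
|(\CC\setminus\Omega)\cap B_r|+|(\CC'\setminus\Omega')\cap B_r|\le Cr^{n+\beta}\quad\text{for every }r>0.
\end{equation}
A convex cone is \emph{pointed} if its closure contains no line. An open pointed convex cone is \emph{regular} if its boundary is of class $C^{2,\alpha}$ away from the origin, for some $\alpha\in(0,1)$, and \emph{analytic} if this boundary is real analytic away from the origin. Blow-ups are defined only up to linear changes of variables, and uniqueness is understood in this sense (see Definition \ref{def:hom}).

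\begin{theorem}[Uniqueness of the blow-up]\label{thm:main}
Let $\CC$ be regular and let $\CC'$ be analytic. Suppose that
\begin{equation}\label{eq:round}
\liminf_{r\to0^+}\ r^{-2}\sup_{\Omega\cap B_r}u<+\infty.
\end{equation}
Then there are a homogeneous solution $(\CC,\CC',\phi_0)$ and constants $C,\kappa,r_0>0$ such that
\begin{equation}\label{eq:main}
|T(x)-\nabla\phi_0(x)|\le C|x|\,\big|\log|x|\big|^{-\kappa}\quad\text{for every }x\in\Omega\cap B_{r_0}.
\end{equation}
Every blow-up of $u$ at the origin is equivalent to $(\CC,\CC',\phi_0)$.

If $\phi_0$ is integrable (see Definition \ref{def:int}), then \eqref{eq:main} holds with right-hand side $C|x|^{1+\kappa}$.
\end{theorem}

Condition \eqref{eq:round} is clearly necessary for \eqref{eq:main}. The theorem shows in particular that a $C^{1,1}$ bound along one sequence of scales propagates to all scales. For the strongly oblique cones of \cite{CT,CFT1}, the condition holds automatically.

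\begin{corollary}\label{cor:oblique}
Let $\CC$ be regular and let $\CC'$ be analytic. If $x\cdot y>0$ for all nonzero $x\in\overline\CC$ and $y\in\overline{\CC'}$, then the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

In general the sections of $u$ may become more and more eccentric, and \eqref{eq:round} may fail. We say that two regular cones $\CC,\CC'$ are \emph{transversal} if there are no nonzero $p\in\partial\CC$ and $q\in\partial\CC'$ such that $q$ is normal to $\partial\CC$ at $p$ and $p$ is normal to $\partial\CC'$ at $q$.

\begin{theorem}[Transversal cones and dimension three]\label{thm:3d}
Let $\CC$ be regular, let $\CC'$ be analytic, and suppose that they are transversal. Then either the conclusions of Theorem \ref{thm:main} hold, or both cones of every blow-up contain a line.

If $n=3$, the blow-up is unique in both cases, and in the second case it is the identity map of a wedge. The latter conclusion also holds whenever $n=3$ and one of the tangent cones is not pointed.
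\end{theorem}

We now compare these statements with earlier work. When both domains are $C^{1,\alpha}$, the blow-up is unique because $u$ is twice differentiable \cite{CT}. In the plane, all blow-ups are quadratic polynomials. At a vertex in dimension $n\ge3$, the homogeneous solutions are not classified, and the linearized problem can have a kernel. To the best of our knowledge, only subsequential convergence was known in this generality, even for strongly oblique cones. Our results do not cover vertices of polytopes, and we do not know whether the logarithmic rate is attained.

\subsubsection{Examples}
Assumption \eqref{eq:rate} holds if, near the origin, the domains are $C^{1,\beta}$ deformations of cones. It also holds, for some $\beta$, for all semialgebraic convex domains. It requires no smoothness of $\partial\Omega$ or $\partial\Omega'$.

Transversality is a general position condition. Indeed, the rotations $R$ for which $\CC$ and $R\CC'$ are not transversal form a $C^1$ image of a manifold of dimension $2(n-2)+\dim SO(n-2)=\dim SO(n)-1$.

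Degenerate blow-ups already occur for $\CC=\CC'$ and $\phi_0=|x|^2/2$. In this case the Jacobi fields are the Neumann eigenfunctions of $\CC\cap\partial B_1$ with eigenvalue $2n$. Let $P\subset\R^{n-1}$ be a bounded convex neighborhood of $0$ with analytic boundary, and consider the cones $\{x_n>0,\ x'\in tx_nP\}$. The first positive Neumann eigenvalue tends to $+\infty$ as $t\to0$, and it is at most $n-1+o(1)$ as $t\to+\infty$. Hence it equals $2n$ for some $t$.

\subsection{Main ideas of the proof}
For minimal cones with smooth cross-section, uniqueness was proved by Allard and Almgren \cite{AA} under an integrability assumption, and by Simon \cite{Si} in general, through a \L ojasiewicz inequality. Simon's argument treats the solution as a smooth graph over the cone, governed by an equation with gradient structure in the variable $\log r$. In our setting the rescalings $u_r(x):=r^{-2}u(rx)$ live on varying non-smooth domains, and their second derivatives need not be bounded in any annulus.

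Our first ingredient is a variant of the monotonicity formula of \cite{CT}. Let $v$ be the Legendre transform of $u$, let $v_r(y):=r^{-2}v(ry)$, and set
\begin{equation}\label{eq:W}
W(r):=\int_{\Omega/r}\eta(u_r)\,dx+\int_{\Omega'/r}\eta(v_r)\,dy,\qquad \eta(s):=(\tau-s)_+^2,
\end{equation}
where $\tau\in(0,1]$ is a fixed constant. Up to a small error, $-rW'(r)$ controls the squared $L^2$ norm of
\[
w_r:=r\partial_ru_r=x\cdot\nabla u_r-2u_r.
\]
Moreover, homogeneous solutions are critical points of the same energy. A related variational characterization is used in \cite{CFT1}.

Next, a Lyapunov--Schmidt reduction gives a finite dimensional analytic family of homogeneous potentials $\phi_z$. They map $\CC$ exactly onto $\CC'$, and they solve the Monge--Amp\`ere equation up to a defect $\lambda(z)$. Since the boundary condition is an equation for $\nabla\phi_z$ on the fixed set $\partial\CC$, only the target cone has to be analytic. The classical \L ojasiewicz inequality \cite{Lo} bounds the energy gap of $\phi_z$ by $|\lambda(z)|^{1+\theta}$.

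The main step is to bound $\lambda(z)$ by $w_r$, when $\phi_z$ is the member of the family closest to $u_r$. We use the map $\Psi:=(\nabla\phi_z)^{-1}\circ\nabla u_r$. It almost preserves the Lebesgue measure, and by convexity it increases the function $u_r-\phi_z$ by at least $c|\Psi-\id|^2$. These two facts give a Caccioppoli inequality up to the boundary and up to the vertex. We then linearize the conservation of mass instead of the equation, as in the work of Goldman and Otto \cite{GO}.

Finally, we turn the \L ojasiewicz inequality and the bound by the radial derivative into a one-step decay of the energy, without constructing competitors. This technique was used by Carducci and Velichkov \cite{CV} for stationary solutions of the one-phase Bernoulli problem. It gives the following statement, in which $E(r):=W(0^+)-W(r)+Mr^{\beta/2}$, with $M$ as in Proposition \ref{prop:mono} and $\tau$ as in \eqref{eq:tau}.

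\begin{theorem}[Decay of the energy]\label{thm:decay}
Let $\CC$ be regular, let $\CC'$ be analytic, and let $(\CC,\CC',\phi_0)$ be a blow-up of $u$. There are $\delta,\eps>0$, $N>1$ and $\gamma\in[0,1)$ such that, if
\[
r+\|u_r-\phi_0\|_{L^2(\CC\cap B_1)}\le\delta,
\]
then
\begin{equation}\label{eq:decay}
E(r)\le\big(1-\eps E(Nr)^\gamma\big)E(Nr)\qquad\text{and}\qquad \eps\|w_r\|^2_{L^2(\CC\cap B_3)}\le E(Nr)-E(r).
\end{equation}
If $\phi_0$ is integrable, this holds with $\gamma=0$.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:prel} collects the properties of blow-ups that we need, and contains the monotonicity formula. Section \ref{sec:loj} is devoted to the family $\phi_z$ and to the \L ojasiewicz inequality. In Section \ref{sec:radial} we estimate the defect by the radial derivative. All the results stated above are proved in Section \ref{sec:proofs}.

\section{Brenier maps and their blow-ups}\label{sec:prel}

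\subsection{Homogeneous solutions}
We define $v$, and extend $u$, on the whole of $\R^n$ by
\[
v(y):=\sup_{x\in\Omega}\big(x\cdot y-u(x)\big),\qquad u(x):=\sup_{y\in\Omega'}\big(x\cdot y-v(y)\big).
\]
Both functions are convex, non-negative and of class $C^1$ (see \cite{C2} and \cite[Section 2]{CT}). Moreover $\nabla u(\R^n)\subset\overline{\Omega'}$, and $\nabla v=T^{-1}$ on $\overline{\Omega'}$.

\begin{definition}[Homogeneous solutions]\label{def:hom}
A homogeneous solution is a triple $(K,K',\phi)$, where $K,K'$ are open convex cones, $\phi\in C^1(\overline K)\cap C^\infty(K)$ is $2$-homogeneous and strictly convex on $\overline K$, $\det D^2\phi=1$ in $K$, and $\nabla\phi$ is a homeomorphism of $\overline K$ onto $\overline{K'}$. For every $A\in SL(n,\R)$, the triple $(A^{-1}K,A^TK',\phi\circ A)$ is said to be equivalent to $(K,K',\phi)$.
\end{definition}

We write $\phi^*$ for the Legendre transform of $\phi$, and we extend both functions to $\R^n$ as above. Then $(K',K,\phi^*)$ is also a homogeneous solution, and $\phi^*\circ\nabla\phi=\phi$ on $K$ by Euler's identity.

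\subsection{Existence of blow-ups}
For $r>0$ and $A\in SL(n,\R)$ we set
\[
u_{r,A}(x):=\frac{u(rAx)}{r^2},\quad v_{r,A}(y):=\frac{v(rA^{-T}y)}{r^2},\quad \Omega_{r,A}:=\frac{A^{-1}\Omega}r,\quad \Omega'_{r,A}:=\frac{A^T\Omega'}r,
\]
and we omit $A$ when it is the identity. The sections at the origin are $S_r:=\Omega\cap\{u<r^2\}$ and $S_r':=\Omega'\cap\{v<r^2\}$. A sequence $(r_j,A_j)$ with $r_j\to0^+$ is \emph{admissible} if the sets $(r_jA_j)^{-1}S_{r_j}$ are uniformly bounded.

The following facts are proved in \cite[Theorem 1.1 and Sections 2--4]{CT}, building on \cite{C2}. They do not use \eqref{eq:rate}.

\begin{proposition}\label{prop:CT}
The following properties hold.
\begin{itemize}
\item[(i)] $T$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$, and $T,T^{-1}\in C^{0,1-\eps}$ for every $\eps\in(0,1)$.
\item[(ii)] $C^{-1}r^n\le|S_r|\le Cr^n$ for every $r\in(0,1]$, and the same holds for $S_r'$.
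\item[(iii)] If $(r_j,A_j)$ is admissible, then there is a homogeneous solution $(K,K',\phi)$ such that, along a subsequence, $u_{r_j,A_j}\to\phi$ and $v_{r_j,A_j}\to\phi^*$ in $C^1_{\rm loc}(\R^n)$, while $\Omega_{r_j,A_j}\to K$ and $\Omega'_{r_j,A_j}\to K'$ locally in the Hausdorff distance.
\end{itemize}
\end{proposition}

The limits in (iii) are the \emph{blow-ups} of $u$. By (ii) and John's lemma, every sequence $r_j\to0^+$ is admissible for some matrices $A_j$, which are determined up to bounded factors.

We will use several times that a convex set $U$ containing a ball of radius $\varrho$ satisfies
\begin{equation}\label{eq:convex}
|U|\ge c_n\varrho^{n-1}\operatorname{diam}U.
\end{equation}

\begin{lemma}\label{lem:ecc}
For every $\eps\in(0,1)$ there is $C_\eps$ such that the sets $S_r$, $S'_r$ and $T^{-1}(S'_r)$ lie in $B_{C_\eps r^{1-\eps}}$, for all $r\in(0,1]$. Every admissible sequence satisfies $\|A_j\|+\|A_j^{-1}\|=O(r_j^{-\eps})$. Moreover, under \eqref{eq:rate}, the cones in Proposition \ref{prop:CT} (iii) are
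\begin{equation}\label{eq:limcones}
K=\lim_j A_j^{-1}\CC,\qquad K'=\lim_jA_j^T\CC'.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:CT} (i), for every $\eps>0$ the section $S_r$ contains $\Omega\cap B_{c_\eps r^{1+\eps}}$, and so it contains a ball of comparable radius. By (ii) and \eqref{eq:convex}, $\operatorname{diam}S_r\le C_\eps r^{1-(n-1)\eps}$. The same is true for $S_r'$. Using (i) again for $T^{-1}(S_r')$ and renaming $\eps$, we get the first claim.

The sets $(r_jA_j)^{-1}S_{r_j}$ are uniformly bounded and their volume is bounded below, so they contain balls of a fixed radius. Thus $r_j\|A_j\|\le C\operatorname{diam}S_{r_j}$. Since $\|A_j^{-1}\|\le\|A_j\|^{n-1}$, the second claim follows.

Finally, $\Omega_{r_j,A_j}\subset A_j^{-1}\CC$, and by \eqref{eq:rate} the part of the difference lying in $B_R$ has measure at most $Cr_j^{-n}(Rr_j\|A_j\|)^{n+\beta}\to0$. The two sequences of convex sets therefore have the same limit. The argument for $K'$ is identical.
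\end{proof}

\subsection{A monotonicity formula}
Given two cones $K,K'$ and a convex $2$-homogeneous function $\phi$ with $\nabla\phi(K)=K'$, we set
\[
\mathcal W(\phi):=\int_K\eta(\phi)\,dx+\int_{K'}\eta(\phi^*)\,dy.
\]
Equivalent homogeneous solutions have the same energy $\mathcal W$.

\begin{proposition}\label{prop:mono}
The function $W$ in \eqref{eq:W} has a finite limit $W(0^+)$, and $W(0^+)=\mathcal W(\phi)$ for every blow-up $\phi$. Moreover, there is $M>0$ such that $E(r):=W(0^+)-W(r)+Mr^{\beta/2}$ satisfies
\begin{equation}\label{eq:mono}
rE'(r)\ge\int_{\Omega_r\cap\{x\cdot\nabla u_r\le\tau\}}w_r^2\,dx+r^{\beta/2}\quad\text{for every }r\in(0,1].
\end{equation}
In particular, $E$ is positive and increasing.
\end{proposition}

\begin{proof}
Since $W(r)=r^{-n}\int_\Omega\eta(u/r^2)+r^{-n}\int_{\Omega'}\eta(v/r^2)$, we have
\[
-rW'(r)=\int_{\Omega_r}\big(n\eta(u_r)+2u_r\eta'(u_r)\big)\,dx+\int_{\Omega'_r}\big(n\eta(v_r)+2v_r\eta'(v_r)\big)\,dy.
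\]
The field $\eta(u_r)x$ has non-negative flux through $\partial\Omega_r$, because $\Omega_r$ is convex and $0\in\overline{\Omega_r}$. The same holds for $\eta(v_r)y$ on $\Omega_r'$. The divergence theorem gives
\[
-rW'(r)\ge-\int_{\Omega_r}\eta'(u_r)\,w_r\,dx-\int_{\Omega_r'}\eta'(v_r)\,(y\cdot\nabla v_r-2v_r)\,dy.
\]
At $y=\nabla u_r(x)$ we have $v_r(y)=u_r(x)+w_r(x)$ and $y\cdot\nabla v_r(y)-2v_r(y)=-w_r(x)$. Moreover $dy=J\,dx$, where $J(x):=f(rx)/g(T(rx))$. Hence
\[
-rW'(r)\ge\int_{\Omega_r}\big(\eta'(u_r+w_r)-\eta'(u_r)\big)w_r\,dx+\int_{\Omega_r}\eta'(u_r+w_r)\,w_r\,(J-1)\,dx.
\]
The functions $u_r$ and $u_r+w_r$ are non-negative on $\Omega_r$, and their sum is $x\cdot\nabla u_r$. So the first integrand, which is non-negative by the convexity of $\eta$, equals $2w_r^2$ on $\{x\cdot\nabla u_r\le\tau\}$.

The second integrand vanishes outside $r^{-1}T^{-1}(S_r')$. This set has bounded measure, and on it Lemma \ref{lem:ecc} gives $|J-1|\le Cr^{\beta(1-\eps)}$ and $|w_r|\le x\cdot\nabla u_r\le Cr^{-2\eps}$. With $\eps=\beta/6$, the second integral is therefore $O(r^{\beta/2})$.

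Since $W$ is bounded by Proposition \ref{prop:CT} (ii), the limit $W(0^+)$ exists and \eqref{eq:mono} holds for $M$ large. Finally, the integrals in \eqref{eq:W} do not change if we replace $u_r,v_r,\Omega_r,\Omega_r'$ by their affine versions. Along a blow-up sequence, the convex sets on which the integrands do not vanish are uniformly bounded, because $\phi$ and $\phi^*$ grow quadratically on $\overline K$ and $\overline{K'}$. Thus $W(r_j)\to\mathcal W(\phi)$.
\end{proof}

\subsection{Cones containing a line}
The next splitting result, with its proof by the equality case of the Brascamp--Lieb inequality, is due to Collins, Firester and Tong \cite{CFT2}. We include an argument for the form that we need.

\begin{lemma}\label{lem:split}
Let $(K,K',\phi)$ be a homogeneous solution. If $K+\R e=K$ for some $e\neq0$, then $D^2\phi\,e$ is constant, and in particular $K'$ contains a line. If $K$ is invariant under an $(n-2)$-dimensional space of translations, then $\phi$ is a quadratic polynomial, and so it is equivalent to $|x|^2/2$.
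\end{lemma}

\begin{proof}
The map $\nabla\phi$ pushes $\exp(-\phi)\,dx$ on $K$ forward to $dm:=\exp(-\phi^*)\,dy$ on $K'$. Set $H:=D^2\phi^*$ and $\ell(y):=e\cdot y$. Integrating along the lines parallel to $e$, we find $\int_K\partial_e\phi\,\exp(-\phi)=0$ and $\int_K(\partial_e\phi)^2\exp(-\phi)=\int_K\partial_{ee}\phi\,\exp(-\phi)$. That is,
\begin{equation}\label{eq:BL}
\int_{K'}\ell\,dm=0,\qquad\int_{K'}\ell^2\,dm=\int_{K'}H^{-1}e\cdot e\,dm.
\end{equation}
Exhaust $K'$ by smooth convex sets $U_k\Subset K'$, and let $\ell_k$ be the $m$-average of $\ell$ on $U_k$. Let $h_k$ solve $-\Delta h_k+\nabla\phi^*\cdot\nabla h_k=\ell-\ell_k$ in $U_k$, with zero Neumann data. Integration by parts and the weighted Reilly formula give
\[
\int_{U_k}e\cdot\nabla h_k\,dm=\int_{U_k}(\ell-\ell_k)^2\,dm\ge\int_{U_k}\big(|D^2h_k|^2+H\nabla h_k\cdot\nabla h_k\big)\,dm,
\]
where the boundary term was dropped by the convexity of $U_k$. Consequently,
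\[
\int_{U_k}\Big(|D^2h_k|^2+\big|H^{1/2}(\nabla h_k-H^{-1}e)\big|^2\Big)\,dm\le\int_{U_k}\big(H^{-1}e\cdot e-(\ell-\ell_k)^2\big)\,dm,
\]
and the right-hand side tends to zero by \eqref{eq:BL}. So $\nabla h_k\to H^{-1}e$ and $D^2h_k\to0$ in $L^2_{\rm loc}$. Hence $H^{-1}e=(D^2\phi\,e)\circ\nabla\phi^*$ is constant.

In the second case, the tensor $D^3\phi(x)$ annihilates the directions of invariance, and by homogeneity it annihilates $x$. At almost every point it thus has the form $\mu\,\nu\otimes\nu\otimes\nu$ with $|\nu|=1$. Differentiating $\det D^2\phi=1$, we get $\mu\,(D^2\phi)^{-1}\nu\cdot\nu=0$, so $\mu=0$.
\end{proof}

\subsection{Homogeneous solutions between regular cones}
We need the following local form of \cite[Theorem 1.2]{CT}.

\begin{lemma}\label{lem:reg}
Let $(\CC,\CC',\phi)$ be a homogeneous solution between regular cones. Then $\phi\in C^{2,\alpha}_{\rm loc}(\overline\CC\setminus\{0\})$. In particular, $C^{-1}I\le D^2\phi\le CI$ in $\CC$.
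\end{lemma}

\begin{proof}
We use the $\eps$-regularity theorem of Miura and Otto \cite[Theorem 1.1]{MO}, which reads as follows. Let $\widetilde T$ be the optimal map between constant densities, with values in $[1/2,2]$, on bounded $C^{1,\alpha}$ domains $U,U'$ with outer normals $\nu,\nu'$. Suppose that $\partial U\cap B_1$ and $\partial U'\cap B_1$ are connected and contain $0$, that $\nu(0)=\nu'(0)$, and that $\widetilde T(U\cap B_{1/2})$ and $\widetilde T^{-1}(U'\cap B_{1/2})$ lie in $B_1$. If
\[
\|\widetilde T-\id\|_{L^2(U\cap B_1)}+[\nu]_{C^{0,\alpha}(B_1)}+[\nu']_{C^{0,\alpha}(B_1)}\le\eps(n,\alpha),
\]
then $[D\widetilde T]_{C^{0,\alpha}(U\cap B_{1/16})}\le C(n,\alpha)$.

Let $x_0\in\partial\CC\setminus\{0\}$, with $\phi(x_0)<1$. The map $\nabla\phi$ is the Brenier map between the Lebesgue measures on the bounded convex sets $\CC\cap\{\phi<1\}$ and $\CC'\cap\{\phi^*<1\}$. Their boundaries are $C^2$ near $x_0$ and $\nabla\phi(x_0)$. We apply Proposition \ref{prop:CT} at these points. By Lemma \ref{lem:ecc}, on bounded sets the rescaled boundaries have curvature at most $Cr_j(\|A_j\|+\|A_j^{-1}\|)^3\to0$. So the blow-up is a map between half-spaces, and by Lemma \ref{lem:split} we may assume that it is the identity. After multiplying $A_j$ by matrices converging to $I$, the two rescaled domains also have the same normal at the origin.

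For a fixed large $j$, all the above hypotheses in $B_1$ now hold with room to spare. To obtain globally $C^{1,1}$ domains, replace each of the two sets by the union of the open balls of radius $\varrho$ that it contains. For small $\varrho$ nothing changes in $B_2$. As $\varrho\to0$, the corresponding Brenier maps and their inverses converge uniformly, by the H\"older estimate of \cite{C2}. Passing to the limit in the estimate of \cite{MO}, we find that $\phi$ is $C^{2,\alpha}$ near $x_0$. The last claim follows from the homogeneity and from $\det D^2\phi=1$.
\end{proof}

\section{\L ojasiewicz inequality}\label{sec:loj}

In this section and in the next one, $\CC$ is regular, $\CC'$ is analytic, and $(\CC,\CC',\phi_0)$ is a homogeneous solution. Constants may depend on $\phi_0$ and on the data of \eqref{eq:ot}. We set $\Sigma:=\CC\cap\partial B_1$ and $\CC_R:=\CC\cap B_R$, and we fix
\begin{equation}\label{eq:tau}
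\tau:=\min\Big\{1,\ \tfrac18\min_{\overline\Sigma}\phi_0\Big\}.
\end{equation}
Let $X$ and $Y$ be the Banach spaces of $2$-homogeneous functions on $\overline\CC$ whose traces belong to $C^{2,\alpha}(\overline\Sigma)$ and $C^{0,\alpha}(\overline\Sigma)$, respectively. By Lemma \ref{lem:reg}, $\phi_0\in X$. Our goal is the following proposition, where $\KK\subset X$ is the finite dimensional space of Jacobi fields defined below.

\begin{proposition}[\L ojasiewicz inequality]\label{prop:loj}
There are a closed ball $Z\subset\KK$ centered at $0$ and analytic maps $Z\ni z\mapsto\phi_z\in X$ and $Z\ni z\mapsto\lambda(z)\in\KK$ with the following properties.
\begin{itemize}
\item[(i)] $\phi_z=\phi_0+z+O(|z|^2)$, $C^{-1}I\le D^2\phi_z\le CI$, and $\overline\CC\cap\{\phi_z\le\tau\}\subset B_{1/2}$.
\item[(ii)] $\nabla\phi_z$ is a bi-Lipschitz map of $\overline\CC$ onto $\overline{\CC'}$, and $\det D^2\phi_z=1+\lambda(z)/\phi_0$.
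\item[(iii)] There is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:loj}
|\mathcal W(\phi_z)-\mathcal W(\phi_0)|\le C|\lambda(z)|^{1+\theta}\quad\text{for every }z\in Z.
\end{equation}
If $\phi_0$ is integrable, this holds with $\theta=1$.
\end{itemize}
\end{proposition}

\subsection{The linearized problem}
Let $a:=(D^2\phi_0)^{-1}$. This is the cofactor matrix of $D^2\phi_0$, so it is divergence free in the sense of distributions. By homogeneity, $a\nabla\phi_0=x$. Let $\rho$ be the signed distance to $\partial\CC'$, which is analytic near $\partial\CC'\setminus\{0\}$. For $\psi\in X$ we define
\[
\LL\psi:=\phi_0\operatorname{tr}(aD^2\psi)\in Y,\qquad \mathcal B\psi:=\nabla\rho(\nabla\phi_0)\cdot\nabla\psi\big|_{\partial\Sigma}\in C^{1,\alpha}(\partial\Sigma).
\]
Since $\rho(\nabla\phi_0)=0$ on $\partial\CC$, the vector $\nabla\rho(\nabla\phi_0)$ is a nonzero multiple of $a\nu$, where $\nu$ is the normal to $\partial\CC$. As $a\nu\cdot\nu>0$, the pair $(\LL,\mathcal B)$ is a regular oblique derivative problem on $\Sigma$. By the Schauder theory \cite[Section 6.7]{GT}, it is a Fredholm operator of index zero from $X$ to $Y\times C^{1,\alpha}(\partial\Sigma)$. We denote its kernel by $\KK$, and we call the elements of $\KK$ \emph{Jacobi fields}. We also set $X_0:=\ker\mathcal B$.

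\begin{definition}[Integrability]\label{def:int}
We say that $\phi_0$ is integrable if, for every $\psi\in\KK$, there are homogeneous solutions between $\CC$ and $\CC'$ of the form $\phi_0+t\psi+o(t)$ in $X$, as $t\to0^+$.
\end{definition}

For $2$-homogeneous functions we define
\[
\langle\xi,\psi\rangle:=\int_\CC\xi\psi\,\frac{\eta(\phi_0)}{\phi_0}\,dx,\qquad Q(\xi,\psi):=\int_\CC a\nabla\xi\cdot\nabla\big(\psi\,\eta(\phi_0)\big)\,dx.
\]
The first form is a scalar product equivalent to that of $L^2(\Sigma)$. We denote by $\Pi$ the corresponding orthogonal projection onto $\KK$.

\begin{lemma}\label{lem:linear}
The operator $(\LL+\Pi,\mathcal B):X\to Y\times C^{1,\alpha}(\partial\Sigma)$ is an isomorphism. Moreover, let $\xi\in H^1(\CC_1)$ be $2$-homogeneous, let $\lambda\in\KK$, and suppose that
\begin{equation}\label{eq:weak}
\int_\CC a\nabla\xi\cdot\nabla h\,dx=\int_\CC\frac{\lambda}{\phi_0}\,h\,dx\quad\text{for every }h\in C^1_c(B_1).
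\end{equation}
Then $\lambda=0$ and $\xi\in\KK$.
\end{lemma}

\begin{proof}
Since $a\nabla\phi_0\cdot\nabla\xi=x\cdot\nabla\xi=2\xi$, we have
\[
Q(\xi,\psi)=\int_\CC\big(\eta(\phi_0)\,a\nabla\xi\cdot\nabla\psi+2\eta'(\phi_0)\,\xi\psi\big)\,dx,
\]
so $Q$ is symmetric. If $\psi\in X_0$, the field $a\nabla\psi$ is continuous on $\overline\CC$, is tangent to $\partial\CC$, and has bounded divergence $\operatorname{tr}(aD^2\psi)$. Therefore, for every $2$-homogeneous $\xi\in H^1(\CC_1)$,
\begin{equation}\label{eq:green}
Q(\xi,\psi)=Q(\psi,\xi)=-\langle\LL\psi,\xi\rangle\quad\text{for every }\psi\in X_0.
\end{equation}
In particular, $\LL$ is symmetric on $X_0$, and $\LL X_0$ is orthogonal to $\KK$. So, if $\psi\in X_0$ and $\LL\psi+\Pi\psi=0$, both terms vanish and $\psi=\Pi\psi=0$. Being injective and of index zero, $(\LL+\Pi,\mathcal B)$ is an isomorphism.

By approximation, we can take $h=\psi\,\eta(\phi_0)$ in \eqref{eq:weak}. Together with \eqref{eq:green}, this gives $-\langle\LL\psi,\xi\rangle=\langle\lambda,\psi\rangle$ for every $\psi\in X_0$. The choice $\psi=\lambda$ shows that $\lambda=0$. It follows that $\xi-\Pi\xi$ is orthogonal to $(\LL+\Pi)X_0=Y$, and so $\xi=\Pi\xi$.
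\end{proof}

\subsection{Lyapunov--Schmidt reduction}
We now carry out the reduction of \cite{Si} for our boundary value problem. The integrable case is treated as in \cite{AS}.

\begin{proof}[Proof of Proposition \ref{prop:loj}]
\emph{Step 1.} For $\phi\in X$ close to $\phi_0$, let
\[
\mathcal N(\phi):=\Big(\phi_0\,(\det D^2\phi-1)+\Pi(\phi-\phi_0),\ \rho(\nabla\phi)\big|_{\partial\Sigma}\Big)\in Y\times C^{1,\alpha}(\partial\Sigma).
\]
The first component is a polynomial in $\phi$. The second is analytic, because $\rho$ extends holomorphically to a complex neighborhood of the compact set $\nabla\phi_0(\partial\Sigma)$. We have $\mathcal N(\phi_0)=0$ and $D\mathcal N(\phi_0)=(\LL+\Pi,\mathcal B)$. By Lemma \ref{lem:linear} and the analytic inverse function theorem, for small $z\in\KK$ we can define
\[
\phi_z:=\mathcal N^{-1}(z,0),\qquad\lambda(z):=z-\Pi(\phi_z-\phi_0).
\]
Since $D\mathcal N(\phi_0)z=(z,0)$, property (i) holds if $Z$ is small. The equation in (ii) holds by definition.

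\smallskip
\emph{Step 2.} By (i) and the convexity of $\CC$, the map $\nabla\phi_z$ is bi-Lipschitz on $\overline\CC$. So $V:=\nabla\phi_z(\CC)$ is open and $\partial V=\nabla\phi_z(\partial\CC)\subset\partial\CC'$. Each of the connected sets $\CC'$ and $\R^n\setminus\overline{\CC'}$ is then either contained in $V$ or disjoint from it. For small $z$, the cone $V$ meets $\CC'$ and omits a fixed point of $-\CC'$. Hence $\CC'\subset V\subset\overline{\CC'}$, so that $V=\CC'$. This proves (ii).

\smallskip
\emph{Step 3.} Let $G(z):=\mathcal W(\phi_z)$. Using $\phi_z^*\circ\nabla\phi_z=\phi_z$ and polar coordinates, we get
\[
G(z)=\int_\CC\eta(\phi_z)\,(1+\det D^2\phi_z)\,dx=c_{n,\tau}\int_\Sigma\phi_z^{-n/2}\,(1+\det D^2\phi_z)\,d\mathcal H^{n-1},
\]
so $G$ is analytic. Denote by a dot a directional derivative in $z$. The variation of the Legendre transform is $\dot\phi_z^*\circ\nabla\phi_z=-\dot\phi_z$. Since both cones are fixed, the definition of $\mathcal W$ gives
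\[
\dot G(z)=\int_\CC\eta'(\phi_z)\,\dot\phi_z\,(1-\det D^2\phi_z)\,dx.
\]
Thus $|\nabla G(z)|\le C|\lambda(z)|$. The \L ojasiewicz gradient inequality \cite{Lo} states that $|G(z)-G(0)|\le C|\nabla G(z)|^{1+\theta}$ near $0$, for some $\theta\in(0,1]$. This proves \eqref{eq:loj}.

Suppose now that $\phi_0$ is integrable. A homogeneous solution $\phi$ close to $\phi_0$ in $X$ equals $\phi_z$ for $z=\Pi(\phi-\phi_0)$, and then $\lambda(z)=0$. So, for every $\psi\in\KK$, the map $\lambda$ vanishes along a curve $t\psi+o(t)$. Its Taylor series can then have no nonzero term of lowest degree. Hence $\lambda\equiv0$ and $G$ is constant.
\end{proof}

\section{Radial control of the defect}\label{sec:radial}

Let $d(r):=\|u_r-\phi_0\|_{L^2(\CC_1)}$. In this section we show that, when $r+d(r)$ is small, $u_r$ can be replaced by a member of the family $\phi_z$, with errors controlled by $w_r$.

\begin{proposition}\label{prop:radial}
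There are $\delta,C>0$ such that, if $r+d(r)\le\delta$, then for some $z\in Z$ we have
\[
|\lambda(z)|^2+\big(\mathcal W(\phi_z)-W(r)\big)_+\le C\big(\|w_r\|_{L^2(\CC_3)}^2+r^\beta\big).
\]
\end{proposition}

\subsection{The comparison map}
Given $r>0$ and $z\in Z$, we write
\[
\phi:=\phi_z,\qquad\lambda:=\lambda(z),\qquad\xi:=u_r-\phi,\qquad\Psi:=\nabla\phi^*\circ\nabla u_r:\overline\CC\to\overline\CC.
\]
Since $\nabla u_r$ takes values in $\overline{\Omega'_r}\subset\overline{\CC'}$, we have $\nabla u_r=\nabla\phi\circ\Psi$. We also set $\sigma:=r+d(r)+|z|$.

\begin{lemma}\label{lem:Psi}
The following properties hold.
\begin{itemize}
\item[(i)] As $\sigma\to0$, we have $\|\xi\|_{C^1(\CC_5)}\to0$, and $\Psi-\id\to0$ uniformly on $\CC_4\cup\{x\in\Omega_r:\Psi(x)\in B_3\}$.
\item[(ii)] On $\overline\CC$ we have $|\nabla\xi|\le C|\Psi-\id|$ and $|\Psi-\id|^2\le C(\xi\circ\Psi-\xi)$.
\item[(iii)] If $\sigma$ is small, then every bounded Borel function $h$ vanishing outside $B_3$ satisfies
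\[
\Big|\int_{\CC_4}(h\circ\Psi-h)\,dx-\int_\CC\frac\lambda{\phi_0}\,h\,dx\Big|\le Cr^\beta\sup|h|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $r_j+d(r_j)\to0$. The convex functions $u_{r_j}$ converge to $\phi_0$ locally uniformly in $\CC_1$, so the sets $r_j^{-1}S_{r_j}$ eventually contain a fixed ball. By Proposition \ref{prop:CT} (ii) and \eqref{eq:convex}, the sequence $(r_j,I)$ is admissible. Each of its limits is a homogeneous solution between $\CC$ and $\CC'$ that agrees with $\phi_0$ on $\CC_1$, and hence equals $\phi_0$. Therefore $u_{r_j}\to\phi_0$ and $v_{r_j}\to\phi_0^*$ in $C^1_{\rm loc}(\R^n)$.

This proves the claim on $\xi$, and also the claim on $\Psi$ in $\CC_4$, since $|\Psi-\id|\le C|\nabla\xi|$. If $x\in\Omega_r$ and $\Psi(x)\in B_3$, then $y:=\nabla u_r(x)=\nabla\phi(\Psi(x))$ lies in a fixed bounded set, and $x-\Psi(x)=\nabla v_r(y)-\nabla\phi^*(y)$. Both terms are uniformly close to $\nabla\phi_0^*(y)$.

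(ii) The first inequality follows from $\nabla\xi=\nabla\phi\circ\Psi-\nabla\phi$. For the second, let $x':=\Psi(x)$ and $y:=\nabla u_r(x)=\nabla\phi(x')$, and add the inequalities
\[
u_r(x')\ge u_r(x)+y\cdot(x'-x),\qquad\phi(x)\ge\phi(x')+y\cdot(x-x')+c|x-x'|^2.
\]

(iii) By (i), $h\circ\Psi$ vanishes on $\Omega_r\setminus B_4$. The transport condition gives
\[
\int_{\Omega_r}h(\Psi(x))f(rx)\,dx=\int_{\Omega'_r}h(\nabla\phi^*(y))\,g(ry)\,dy,
\]
and both integrands are supported in fixed balls. By \eqref{eq:norm} and \eqref{eq:rate}, up to errors bounded by $Cr^\beta\sup|h|$, the left-hand side is $\int_{\CC_4}h\circ\Psi$ and the right-hand side is $\int_{\CC'}h\circ\nabla\phi^*=\int_\CC h\det D^2\phi$. We conclude by Proposition \ref{prop:loj} (ii).
\end{proof}

From now on, $\sigma$ is so small that (iii) holds, that $\|\xi\|_{C^1(\CC_5)}\le1$, and that $|\Psi-\id|\le1/4$ on the set in (i).

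\subsection{A Caccioppoli inequality}

\begin{lemma}\label{lem:cacc}
We have
\[
\|\xi\|^2_{H^1(\CC_2)}+\|\Psi-\id\|^2_{L^2(\CC_2)}\le C\big(\|\xi\|_{L^2(\CC_1)}^2+|\lambda|^2+\|w_r\|_{L^2(\CC_3)}^2+r^\beta\big).
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_{5/2};[0,1])$ be equal to $1$ on $B_2$, and write $\widetilde\chi:=\chi\circ\Psi$ and $\widetilde\xi:=\xi\circ\Psi$. By Lemma \ref{lem:Psi} (ii),
\[
c\,(\chi^2+\widetilde\chi^2)|\Psi-\id|^2\le(\chi^2+\widetilde\chi^2)(\widetilde\xi-\xi)=2\big(\widetilde\chi^2\widetilde\xi-\chi^2\xi\big)-(\widetilde\chi^2-\chi^2)(\widetilde\xi+\xi).
\]
We integrate over $\CC_4$. By Lemma \ref{lem:Psi} (iii) with $h=\chi^2\xi$, the first term on the right contributes at most $C|\lambda|\|\xi\|_{L^2(\CC_3)}+Cr^\beta$. The second term vanishes unless both $x$ and $\Psi(x)$ lie in $B_3$, and there it is bounded by
\[
C(\chi+\widetilde\chi)\,|\Psi-\id|\,\big(|\xi|+|\widetilde\xi|\big)\le\frac c2(\chi^2+\widetilde\chi^2)|\Psi-\id|^2+C\big(\xi^2+\widetilde\xi^{\,2}\big).
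\]
We absorb the first summand, and we estimate the integral of $\widetilde\xi^{\,2}$ by Lemma \ref{lem:Psi} (iii) with $h=\xi^2\mathbf 1_{B_3}$. This gives
\[
\|\Psi-\id\|_{L^2(\CC_2)}^2\le C\big(\|\xi\|_{L^2(\CC_3)}^2+|\lambda|^2+r^\beta\big).
\]
The same bound holds for $\nabla\xi$, by Lemma \ref{lem:Psi} (ii). Finally, $\phi$ is $2$-homogeneous, so $x\cdot\nabla\xi-2\xi=w_r$. Integrating along rays, we obtain
\[
\xi(x)=9\,\xi(x/3)+\int_{1/3}^1t^{-3}w_r(tx)\,dt.
\]
Hence $\|\xi\|_{L^2(\CC_3)}\le C\|\xi\|_{L^2(\CC_1)}+C\|w_r\|_{L^2(\CC_3)}$, and the lemma follows.
\end{proof}

\subsection{Comparison of the energies}
In the next estimate, the first order terms coming from $u_r$ and from $v_r$ cancel.

\begin{lemma}\label{lem:energy}
We have
\[
\mathcal W(\phi)-W(r)\le C\|\xi\|_{L^2(\CC_1)}\|\Psi-\id\|_{L^2(\CC_1)}+Cr^\beta.
\]
\end{lemma}

\begin{proof}
By the convexity of $\eta$ and by \eqref{eq:rate},
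\[
W(r)\ge\mathcal W(\phi)-Cr^\beta+\int_{\Omega_r}\eta'(\phi)\,\xi\,dx+\int_{\Omega_r'}\eta'(\phi^*)\,(v_r-\phi^*)\,dy.
\]
Let $x\in\Omega_r$ and $y=\nabla u_r(x)$. Then $\phi^*(y)=\phi(\Psi(x))$. Moreover, $v_r(y)=x\cdot y-u_r(x)$ and $\phi^*(y)\ge x\cdot y-\phi(x)$, so $v_r(y)-\phi^*(y)\le-\xi(x)$. Since $\eta'\le0$, the last integrand is at least $-\eta'(\phi(\Psi(x)))\,\xi(x)$.

This expression vanishes unless $\Psi(x)\in B_{1/2}$. In that case $x\in B_1$ and $dy=(1+O(r^\beta))\,dx$. Therefore
\[
W(r)\ge\mathcal W(\phi)-Cr^\beta+\int_{\Omega_r\cap B_1}\big(\eta'(\phi)-\eta'(\phi\circ\Psi)\big)\,\xi\,dx,
\]
and we conclude because $\eta'\circ\phi$ is Lipschitz continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radial}]
By Proposition \ref{prop:loj} (i), after shrinking $Z$ we have $\|\phi_z-\phi_0\|_{L^2(\CC_1)}\ge c|z|$ on $Z$. We choose $z\in Z$ minimizing $\|u_r-\phi_z\|_{L^2(\CC_1)}$. Then $|z|\le Cd(r)$. So, for small $\delta$, the previous lemmas apply, $z$ is an interior point of $Z$, and
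\begin{equation}\label{eq:orth}
\int_{\CC_1}\xi\ D_z\phi_z[\psi]\,dx=0\quad\text{for every }\psi\in\KK.
\end{equation}
In view of Lemmas \ref{lem:cacc} and \ref{lem:energy}, it is enough to show that, for small $\delta$,
\[
m^2:=\|\xi\|^2_{L^2(\CC_1)}+|\lambda|^2\le C\big(\|w_r\|_{L^2(\CC_3)}^2+r^\beta\big).
\]
If this fails, there are radii $r_j$ such that $r_j+d(r_j)\to0$ and, with the obvious notation,
\begin{equation}\label{eq:contr}
m_j^{-2}\big(\|w_{r_j}\|^2_{L^2(\CC_3)}+r_j^\beta\big)\to0.
\end{equation}
By Lemma \ref{lem:cacc}, along a subsequence,
\[
\frac{\xi_j}{m_j}\rightharpoonup\xi_\infty\ \text{ in }H^1(\CC_2),\qquad\frac{\Psi_j-\id}{m_j}\rightharpoonup V\ \text{ in }L^2(\CC_2),\qquad\frac{\lambda_j}{m_j}\to\lambda_\infty\ \text{ in }\KK.
\]
The first convergence is strong in $L^2(\CC_2)$, so
\begin{equation}\label{eq:one}
\|\xi_\infty\|^2_{L^2(\CC_1)}+|\lambda_\infty|^2=1.
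\end{equation}
By \eqref{eq:contr}, $x\cdot\nabla\xi_\infty=2\xi_\infty$, that is, $\xi_\infty$ is $2$-homogeneous.

We have $\nabla\xi_j=H_j(\Psi_j-\id)$, where $H_j(x)$ is the average of $D^2\phi_{z_j}$ on the segment from $x$ to $\Psi_j(x)$. These matrices are uniformly bounded, and by Lemma \ref{lem:Psi} (i) they converge to $D^2\phi_0$ pointwise in $\CC_2$. Hence $V=a\nabla\xi_\infty$.

Similarly, for $h\in C^1_c(B_1)$ we can write $h\circ\Psi_j-h=b_j\cdot(\Psi_j-\id)$ on $\CC_4$, where $b_j$ vanishes outside $B_2$ and converges uniformly to $\nabla h$. We divide the inequality of Lemma \ref{lem:Psi} (iii) by $m_j$ and use \eqref{eq:contr}. In the limit, $(\xi_\infty,\lambda_\infty)$ satisfies \eqref{eq:weak}.

Lemma \ref{lem:linear} now gives $\lambda_\infty=0$ and $\xi_\infty\in\KK$. On the other hand, since $z_j\to0$, \eqref{eq:orth} shows that $\xi_\infty$ is orthogonal to $\KK$ in $L^2(\CC_1)$. Thus $\xi_\infty=0$, which contradicts \eqref{eq:one}.
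\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We first prove the decay of the energy and iterate it to obtain Theorem \ref{thm:main}. We then study what happens when \eqref{eq:round} fails.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Lemma \ref{lem:Psi} (i) with $z=0$, if $\delta$ is small then $|w_r|+|x\cdot\nabla u_r|\le M_0$ on $\CC_3$, with $M_0\ge1$ depending only on $\phi_0$. Set $N:=2(M_0/\tau)^{1/2}$, and assume that $N\delta\le1$.

For $s\in[Nr/2,Nr]$, the set $\frac rs(\Omega_r\cap B_3)$ is contained in $\Omega_s\cap\{x\cdot\nabla u_s\le\tau\}$. The integral of $w_s^2$ over it equals $(r/s)^{n+4}\int_{\Omega_r\cap B_3}w_r^2$. We integrate \eqref{eq:mono} with respect to $ds/s$ on this interval. Since $|\CC_3\setminus\Omega_r|\le Cr^\beta$, we obtain
\begin{equation}\label{eq:diss}
\|w_r\|_{L^2(\CC_3)}^2+r^{\beta/2}\le C\Delta,\qquad\text{where }\Delta:=E(Nr)-E(r).
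\end{equation}
This gives the second inequality in \eqref{eq:decay}.

Let $z$ be given by Proposition \ref{prop:radial}. Since $W(0^+)=\mathcal W(\phi_0)$, that proposition, \eqref{eq:loj} and \eqref{eq:diss} yield
\[
E(Nr)=\Delta+\big(\mathcal W(\phi_0)-\mathcal W(\phi_z)\big)+\big(\mathcal W(\phi_z)-W(r)\big)+Mr^{\beta/2}\le C\Delta+C\Delta^{\frac{1+\theta}2}.
\]
As $\Delta$ is bounded, this means that $E(Nr)^{1+\gamma}\le C\Delta$, where $\gamma:=\frac{1-\theta}{1+\theta}\in[0,1)$. This is the first inequality in \eqref{eq:decay}. In the integrable case $\theta=1$, and so $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a first blow-up.} By \eqref{eq:round}, there are $r_j\to0^+$ and $\Lambda\ge1$ such that $u_{r_j}<\Lambda$ on $\Omega\cap B_1$. By convexity, $r_j^{-1}S_{r_j}$ contains $\Lambda^{-1}(\Omega\cap B_1)$. So $(r_j,I)$ is admissible, by Proposition \ref{prop:CT} (ii) and \eqref{eq:convex}. Passing to a subsequence, we obtain a blow-up $(\CC,\CC',\phi_0)$ with $d(r_j)\to0$.

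\smallskip
\emph{Step 2: convergence.} Let $\delta,\eps,N,\gamma$ be as in Theorem \ref{thm:decay}, and set $q:=(1-\gamma)/2$. We call a radius $r$ \emph{good} if $r+d(r)\le\delta$. For a good radius, \eqref{eq:decay} and the concavity of $t\mapsto t^q$ give
\[
\|w_r\|_{L^2(\CC_3)}\le C\big(E(Nr)-E(r)\big)^{1/2}\le C\,\frac{E(Nr)-E(r)}{E(Nr)^{1-q}}\le C\big(E(Nr)^q-E(r)^q\big).
\]
Recall that $w_r=r\partial_ru_r$. If all the radii in $(s,t]$ are good, then
\begin{equation}\label{eq:cauchy}
\|u_t-u_s\|_{L^2(\CC_3)}\le C\int_s^t\big(E(Nr)^q-E(r)^q\big)\frac{dr}r\le C\int_t^{Nt}E(r)^q\,\frac{dr}r\le C_1E(Nt)^q.
\end{equation}
Choose $t=r_j$ so small that $t+d(t)+C_1E(Nt)^q<\delta$, and let $(s,t]$ be the largest interval of good radii ending at $t$. If $s>0$, then \eqref{eq:cauchy} gives $s+d(s)<\delta$, which is impossible by the continuity of $d$. Hence every $r\le t$ is good. Applying \eqref{eq:cauchy} on $(r_k,r]$ and letting $k\to\infty$, we get
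\begin{equation}\label{eq:L2}
\|u_r-\phi_0\|_{L^2(\CC_3)}\le C_1E(Nr)^q\quad\text{for every }r\le t.
\end{equation}

\smallskip
\emph{Step 3: the rate.} The numbers $e_k:=E(N^{-k}t)>0$ satisfy $e_{k+1}\le(1-\eps e_k^\gamma)e_k$. If $\gamma>0$, this implies $e_{k+1}^{-\gamma}\ge e_k^{-\gamma}+\gamma\eps$, and so $E(r)\le C|\log r|^{-1/\gamma}$ for small $r$. If $\gamma=0$, it implies $E(r)\le Cr^c$ for some $c>0$.

Let $\xi:=u_r-\phi_0$. For small $r$ we have $\|\xi\|_{C^1(\CC_3)}\le1$, so by interpolation $\|\xi\|_{L^\infty(\CC_3)}\le C\|\xi\|_{L^2(\CC_3)}^{2/(n+2)}$. By Lemma \ref{lem:Psi} (i) and (ii) with $z=0$, and by \eqref{eq:L2},
\[
\sup_{\CC_1}|\nabla u_r-\nabla\phi_0|^2\le C\|\xi\|_{L^\infty(\CC_3)}\le CE(Nr)^{\frac{2q}{n+2}}.
\]
Taking $r=|x|$, we obtain \eqref{eq:main}, with a power rate when $\gamma=0$.

Finally, $r^{-1}S_r$ contains a fixed ball for all small $r$. So, along any admissible sequence, the matrices $A_j^{-1}$ are bounded and subconverge in $SL(n,\R)$. Every blow-up is therefore equivalent to $\phi_0$.
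\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oblique}]
That strong obliqueness forces round sections was shown in \cite{CT}. Here is a short argument in our setting. By compactness, $x\cdot y\ge c|x||y|$ on $\CC\times\CC'$. By Proposition \ref{prop:CT} (ii), there is $y\in S_r'$ with $|y|\ge cr$. For every $x\in S_r$ we have $c|x||y|\le u(x)+v(y)\le2r^2$, so $S_r\subset B_{Cr}$. Hence every sequence $(r_j,I)$ is admissible, and \eqref{eq:round} follows from Proposition \ref{prop:CT} (iii).
\end{proof}

For Theorem \ref{thm:3d} we need to know how a pair of regular cones can degenerate. Arguments of this kind go back to Benz\'ecri \cite{Be}, and degenerations of cones in optimal transport are the subject of \cite{CFT2}.

\begin{lemma}\label{lem:degen}
Let $\CC,\CC'$ be transversal regular cones, and let $A_j\in SL(n,\R)$. Suppose that $A_j^{-1}\CC\to K$ and $A_j^T\CC'\to K'$, where $K$ and $K'$ are pointed and have non-empty interior. Then the sequence $A_j$ is bounded.
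\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, $\|A_j\|$ and $\|A_j^{-1}\|$ tend to infinity, $A_j/\|A_j\|\to P$ and $A_j^{-T}/\|A_j^{-1}\|\to P'$. The matrices $P,P'$ are nonzero and singular, and $(P')^TP=0$.

We claim that, if $\Gamma$ is a closed convex cone and $A_j^{-1}\Gamma$ converges to a pointed cone $\Gamma_\infty$, then $P\Gamma_\infty\subset\partial\Gamma$. Indeed, $P\Gamma_\infty\subset\Gamma$ by passing to the limit. If $Px$ were an interior point of $\Gamma$, then for each $k\in\ker P$ we would have $A_j(x+k)\in\Gamma$ for large $j$. So $x+\ker P\subset\overline{\Gamma_\infty}$, which is impossible.

Write $\Gamma^\circ:=\{y:x\cdot y\ge0\text{ for all }x\in\Gamma\}$. Duality is continuous, and it exchanges pointed cones and cones with interior points. Thus $A_j^{-1}(\CC')^\circ\to(K')^\circ$, and the claim gives
\[
PK\subset\partial\CC,\qquad P(K')^\circ\subset\partial(\CC')^\circ.
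\]
A convex cone contained in $\partial(\CC')^\circ$ consists of inner normals to $\CC'$ at a single nonzero boundary point. It therefore lies in a ray, because $\partial\CC'$ is $C^1$. Since $K$ and $(K')^\circ$ have interior points, the range of $P$ is a line $\R p$, where $p\in\partial\CC$ and one of $\pm p$ belongs to $(\CC')^\circ$.

Symmetrically, the range of $P'$ is a line $\R q$, where $q\in\partial\CC'$ and one of $\pm q$ belongs to $\CC^\circ$. From $(P')^TP=0$ we get $p\cdot q=0$. Hence $q^\perp$ supports $\CC$ at $p$ and $p^\perp$ supports $\CC'$ at $q$, which contradicts transversality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
By Lemma \ref{lem:split}, applied to $\phi$ and to $\phi^*$, the two cones of a blow-up $(K,K',\phi)$ are either both pointed or both contain a line. Suppose that they are pointed for some blow-up, obtained along $(r_j,A_j)$. By \eqref{eq:limcones} and Lemma \ref{lem:degen}, the matrices $A_j$ are bounded. Then $(r_j,I)$ is admissible, \eqref{eq:round} holds, and Theorem \ref{thm:main} applies. This proves the alternative.

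If one of the tangent cones is not pointed, then by \eqref{eq:limcones} and Lemma \ref{lem:split} we are again in the situation where both cones of every blow-up contain a line.

It remains to treat this situation when $n=3$. By Lemma \ref{lem:split}, every blow-up is equivalent to $(V_\vartheta,V_\vartheta,|x|^2/2)$, where $V_\vartheta$ is the product of $\R$ and a planar sector of angle $\vartheta\in(0,\pi]$. By Proposition \ref{prop:mono},
\[
W(0^+)=\frac\vartheta\pi\int_{\R^3}\eta\big(|x|^2/2\big)\,dx.
\]
So $\vartheta$ is the same for all blow-ups, and they are all equivalent.
\end{proof}

\end{document}
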